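\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\def\ff{\mathscr{F}}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\D{\mathscr{D}}
\def\K{\mathcal{K}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Transport semigroups for integrable fields]{Transport semigroups associated to integrable fields and boundary operators of unit norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study in $L^1$ the transport equation driven by an autonomous field which is divergence free with respect to a Radon measure $\mu$ and only \emph{locally integrable}. We prove that, after an arbitrarily small change of $\mu$ in total variation, which leaves the boundary fluxes unchanged, every positive boundary operator of norm at most one gives rise to a substochastic $C_0$-semigroup of solutions. No change of $\mu$ is needed for the Vlasov equation with a locally integrable force in a Lipschitz domain, nor for continuous fields without zeros. In particular, every invariant probability measure of an integrable field is a limit in total variation of measures carried by stationary Markov solutions of the characteristic equation. The proof rests on a flow box theorem for fields which have no flow.
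\medskip\\
\textit{AMS Subject Classifications} (2020): 47D06, 47D07, 35Q49, 34A36, 82C40.\\
\textit{Key words}: Transport equation, rough fields, boundary conditions, substochastic semigroups, Markov selection.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of a positive semigroup in $L^1(\Omega,\d\mu)$ for the problem
\begin{subequations}\label{pb}
\begin{align}
\partial_tf(x,t)+\ff(x)\cdot\nabla_xf(x,t)&=0 &&(x\in\Omega,\ t>0),\label{pba}\\
f_{|\Gamma_-}(\cdot,t)&=H\big(f_{|\Gamma_+}(\cdot,t)\big) &&(t>0),\\
f(x,0)&=f_0(x) &&(x\in\Omega).
\end{align}
\end{subequations}
The field $\ff$ is time independent and divergence free with respect to a Radon measure $\mu$. The sets $\Gamma_-$ and $\Gamma_+$ are the incoming and outgoing parts of $\partial\Omega$, and $H$ is a positive operator between the trace spaces with $\|H\|\le1$. About the field we only assume
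\[
\ff\in L^1_{\rm loc}(\mu).
\]
The example to keep in mind is the Vlasov field $\ff(x,v)=(v,\mathbf F(x,v))$. There a bound on the energy of the electromagnetic field makes the force $\mathbf F$ locally integrable, but gives it no derivative.

For Lipschitz fields the problem has a complete theory, which goes back to \cite{bardos,voigt,beals} and was developed for general measures in \cite{abl1,abl2}. An extension of the transport operator generates a substochastic (positive and contractive) semigroup $(V_H(t))_{t\ge0}$, whose resolvent is a series in the number of reflections. Arlotti and Lods \cite{al} proved that this semigroup is minimal, expanded it in a Dyson--Phillips series and characterized its honesty, that is, the absence of unexplained loss of mass. All of this is built on the flow of $\ff$. An almost everywhere defined flow still exists for Sobolev and $BV$ fields \cite{dl,bouchut,ambrosio}, and for Newton's equations with a bounded $H^{3/4}$ force \cite{cj}.

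For rougher fields, uniqueness fails \cite{aizenman,depauw}, and a bounded divergence free field may have no measure preserving flow at all \cite{kn}. A substochastic semigroup is the natural substitute. Indeed a positive semigroup only requires that the characteristics can be chosen at random, without memory, by a rule which does not depend on time. Whether such a semigroup exists is not clear. Regularization gives positive solution operators, but they converge only weakly and the semigroup law is lost in the limit. Krylov's selection \cite{krylov} restores the semigroup law, but gives no control of the measure. For bounded fields Panov \cite{panov} obtained a contraction semigroup of solutions in $L^2$, with no assertion of positivity. Markov representations with prescribed marginals were constructed by Boubel and Juillet \cite{bj} on the line. Pitcho constructed them under an equicontinuity hypothesis on the transition kernels \cite{pitcho1}, and for fields which are $BV$ away from a closed countable set of times \cite{pitcho2}. The difficulty of obtaining solutions which are both stationary and Markov is also familiar in ergodic control \cite{bb}.

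Our aim is a generation theorem with no regularity assumption. The results are the following.
\begin{enumerate}[i)]
\item For \emph{every} locally integrable divergence free field there is a stationary density $\rho$, arbitrarily close to $1$ in $L^1\cap L^2$, such that \eqref{pb} is governed by a substochastic $C_0$-semigroup in $L^1(\rho\mu)$ for every $H$ (Theorem \ref{main}). One may instead keep $\mu$ and multiply the speed of the field by $\rho$.
\item For the Vlasov equation with a locally integrable force, in any Lipschitz domain, one can take $\rho=1$ (Theorem \ref{vlasov}). The same holds for continuous fields without zeros.
\item Both facts come from a structure theorem (Theorem \ref{flowbox}). After the change of density, and after cuts of locally finite flux, there is a measurable function which increases strictly along the field. We call it a \emph{clock}. The cuts then become one more boundary, which is glued back by a boundary operator of unit norm.
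\end{enumerate}
We have not been able to decide whether $\rho=1$ is always possible. Section \ref{nocl} shows that clocks alone cannot prove it. We make no claim of uniqueness.

Several ingredients are borrowed. The series for the resolvent is that of \cite{voigt,abl2,al}. Theorem \ref{flowbox} is modelled on Ambrose's representation of measurable flows \cite{ambrose}, although no flow is available here. Its proof uses the slicing of currents \cite{federer} and a dual problem of the kind met in congested transport \cite{bp}. We use Smirnov's decomposition \cite{smirnov,ps} in space-time, as in \cite{st}. The concatenation of laws on paths is used in \cite{bj,pitcho1}, and points of continuity are a classical way of improving weak convergence \cite{namioka}.

Section 2 fixes the setting and states the main theorem. Clocks are constructed in Section 3. In Section 4 we use them to select characteristics without memory. Section 5 contains the construction of the semigroup and a criterion for its honesty, and Section 6 is devoted to examples.

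\section{Preliminaries}

\subsection{The setting and the generation theorem}

Let $\O\subset\R^N$ be open, let $\mu$ be a positive Radon measure on $\O$, and let $\ff\in L^1_{\rm loc}(\mu;\R^N)$ be a Borel field. We assume throughout that there are mutually singular positive Radon measures $\mu_\pm$ on $\O$ such that
\begin{equation}\label{G}
\int\ff\cdot\nabla\varphi\,\d\mu=\int\varphi\,\d\mu_+-\int\varphi\,\d\mu_-\qquad\forall\varphi\in C^1_c(\O).
\end{equation}
In \eqref{pb}, $\O$ is a neighbourhood of $\overline\Omega$, the measure $\mu$ is carried by $\Omega$, and $\mu_\pm$ are the flux measures on $\Gamma_\pm$. The case without boundary is $\mu_\pm=0$. Since $\mu$ may be singular, tori and other embedded manifolds are included.

Set $X=L^1(\mu)$ and $L^1_\pm=L^1(\mu_\pm)$. A \emph{boundary operator} is a positive linear map $H:L^1_+\to L^1_-$ with $\|H\|\le1$. A positive contraction $T$ between $L^1$ spaces is \emph{doubly substochastic} if $Tu\le1$ whenever $0\le u\le1$. It then extends to bounded functions by monotone limits.

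The statement that $h=-\ff\cdot\nabla f$ and that $f$ has traces $f_\pm$ is expressed by Green's formula
\begin{equation}\label{green}
\int(h\varphi-f\,\ff\cdot\nabla\varphi)\,\d\mu=\int f_-\varphi\,\d\mu_--\int f_+\varphi\,\d\mu_+\qquad\forall\varphi\in C^1_c(\O).
\end{equation}
The product $f\ff$ need not be locally integrable for $f\in X$. We therefore let $\mathscr W$ be the closure in $X\times X\times L^1_-\times L^1_+$ of the set of \emph{bounded} quadruples $(f,h,f_-,f_+)$ in this space which satisfy \eqref{green}. If $\ff$ is locally bounded, every element of $\mathscr W$ satisfies \eqref{green}.

\begin{definition}\label{gen}
The pair $(\mu,\ff)$ \emph{generates} if to every boundary operator $H$ one can associate a substochastic $C_0$-semigroup $(V_H(t))_{t\ge0}$ in $X$, with generator $\A_H$, in such a way that:
\begin{enumerate}[(a)]
\item if $\varphi\in C^1_c(\O)$ and $\varphi=H\varphi$ in $L^1_-$, then $\varphi\in\D(\A_H)$ and $\A_H\varphi=-\ff\cdot\nabla\varphi$;
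\item if $\|H\|<1$ and $f\in\D(\A_H)$, then $(f,\A_Hf,Hf_+,f_+)\in\mathscr W$ for some $f_+\in L^1_+$;
\item for $f\in X$, $V_{rH}(t)f\to V_H(t)f$ as $r\nearrow1$, locally uniformly in $t$;
\item if $H$ is doubly substochastic, so is $V_H(t)$. Moreover, if $g\in X$ is bounded, $\lambda>0$ and $f=(\lambda-\A_H)^{-1}g$, then $(f,\A_Hf,Hf_+,f_+)$ satisfies \eqref{green} for some $f_+\in L^\infty(\mu_+)$.
\end{enumerate}
\end{definition}

\begin{remark}
The orbits solve \eqref{pba}. Precisely, if $\varphi\in C^1_c(\O)$ vanishes $\mu_\pm$-almost everywhere, then
\begin{equation}\label{weak}
\int\varphi\,V_H(t)f_0\,\d\mu=\int\varphi f_0\,\d\mu+\int_0^t\!\!\int(\ff\cdot\nabla\varphi)\,V_H(s)f_0\,\d\mu\,\d s.
\end{equation}
For bounded $f_0\in X$ and doubly substochastic $H$, this follows from (d) by inverting the Laplace transform. For locally bounded $\ff$ it holds for all $f_0\in X$ and all $H$, by (b) and (c).
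\end{remark}

\begin{theorem}\label{main}
Let $(\mu,\ff)$ satisfy \eqref{G} and let $\varepsilon>0$. There is a Borel function $\rho\ge0$ with
\begin{equation}\label{close}
\int\big(|\rho-1|+|\rho-1|^2\big)(1+|\ff|)\,\d\mu<\varepsilon
\end{equation}
such that both $(\rho\mu,\ff)$ and $(\mu,\rho\ff)$ satisfy \eqref{G} with the same $\mu_\pm$, and both generate.
\end{theorem}

This is the combination of Theorems \ref{flowbox} and \ref{genclock} below.

\subsection{Cells and slicing}

A \emph{cell} is a finite positive measure $m$ with compact support such that $\ff\in L^1(m)$ and
\[
\int\ff\cdot\nabla\varphi\,\d m=\int\varphi\,\d(\partial m)\qquad\forall\varphi\in C^1(\R^N)
\]
for some finite signed measure $\partial m$ carried by $\supp m$. We write $\|\partial m\|$ for its total variation. The next lemma is the usual slicing inequality.

\begin{lemma}\label{slice}
Let $m$ be a cell and $\psi\in C^1(\R^N)$. Set
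\[
k(r)=\limsup_{\delta\searrow0}\frac1\delta\int_{\{r<\psi\le r+\delta\}}|\ff\cdot\nabla\psi|\,\d m.
\]
Then $\int_\R k\,\d r\le\int|\ff\cdot\nabla\psi|\,\d m$. If $r<r'$, $k(r)+k(r')<\infty$ and $E=\{r<\psi\le r'\}$, then $\one_Em$ is a cell and
\[
\|\partial(\one_Em)\|\le|\partial m|(E)+k(r)+k(r').
\]
\end{lemma}

\begin{proof}
Almost everywhere, $k$ is the derivative of the nondecreasing function $r\mapsto\int_{\{\psi\le r\}}|\ff\cdot\nabla\psi|\,\d m$. This gives the first claim. Take $h_\delta\in C^1(\R)$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$, with $0\le h_\delta'\le1+1/\delta$. Then $\zeta_\delta=h_\delta(\psi-r)-h_\delta(\psi-r')$ tends pointwise and boundedly to $\one_E$, and
\[
\int\zeta_\delta\,\ff\cdot\nabla\varphi\,\d m=\int\zeta_\delta\varphi\,\d(\partial m)-\int\varphi\,\ff\cdot\nabla\zeta_\delta\,\d m.
\]
Letting $\delta\to0$ gives the second claim.
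\end{proof}

By \eqref{G}, $\chi\mu$ is a cell whenever $0\le\chi\in C_c^1(\O)$. Take a sequence of such $\chi$, equal to $1$ on an exhaustion of $\O$, and let $\psi$ run through the coordinate functions. For almost every translate of the dyadic grid, all the corresponding functions $k$ are finite at all the levels of the grid. We fix such a translate. A \emph{cube} will be a dyadic cube $\prod_i(r_i,r_i']$ of this grid whose closure lies in $\O$. Since $k$ can only decrease when $m$ is restricted, $N$ applications of Lemma \ref{slice} show that $\one_Q\mu$ is a cell for every cube $Q$. Recall also that $\O$ is a locally finite disjoint union of cubes.

\section{A flow box theorem for integrable fields}

\begin{definition}\label{defclock}
A \emph{clock} for a cell $m$ is a pair of Borel functions $(\Phi,c)$, with $\Phi$ bounded, $c\in L^1(m)$ and $c>0$ $m$-almost everywhere, such that for some $C<\infty$
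\begin{equation}\label{clock}
\left|\int\Big(c(x)\,\partial_\theta\varphi+\ff(x)\cdot\nabla_x\varphi\Big)(\Phi(x),x)\,\d m(x)\right|\le C\|\varphi\|_\infty
\end{equation}
for all $\varphi=\varphi(\theta,x)\in C^1_c(\R\times\R^N)$.

The pair $(\mu,\ff)$ \emph{has local clocks} if there is a locally finite family of disjoint Borel sets $Q_j$, relatively compact in $\O$, such that each $\one_{Q_j}\mu$ is a cell with a clock and $\ff=0$ almost everywhere outside $\bigcup_jQ_j$.
\end{definition}

Informally, $\Phi$ grows at rate $c$ along the field, except for jumps across a set of finite flux. If $\phi\in C^1$ and $\ff\cdot\nabla\phi>0$ $m$-almost everywhere, then $(\phi,\ff\cdot\nabla\phi)$ is a clock with $C=\|\partial m\|$.

The first observation is that \emph{approximate} potentials are enough. They need not converge, nor even be bounded.

\begin{proposition}\label{limit}
Let $m$ be a cell and let $\phi_n\in C^1(\R^N)$. Assume that $\ff\cdot\nabla\phi_n\to c$ in $L^1(m)$, where $c>0$ almost everywhere. Then $m$ has a clock.
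\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\psi_n=\phi_{n+1}-\phi_n$ satisfies $\int|\ff\cdot\nabla\psi_n|\,\d m\le4^{-n}$. The idea is to reduce $\psi_n$ modulo $2^{-n}$.

We construct finite Borel partitions $\mathcal P_n$ of $\supp m$ and functions $\Phi_n$ such that, for each $E\in\mathcal P_n$, $\one_Em$ is a cell and $\Phi_n-\phi_n$ is constant on $E$. Start with $\mathcal P_1=\{\supp m\}$ and $\Phi_1=\phi_1$. Given $\mathcal P_n$, let $k$ be the sum over $E\in\mathcal P_n$ of the functions attached to $(\one_Em,\psi_n)$ by Lemma \ref{slice}. Since $\int k\le4^{-n}$, averaging over $s\in[0,2^{-n})$ gives an $s$ with
\[
\sum_{j\in\mathbb Z}k(s+j2^{-n})\le2^{-n}.
\]
Let $\mathcal P_{n+1}$ consist of the nonempty sets
\[
E\cap\{s+j2^{-n}<\psi_n\le s+(j+1)2^{-n}\},\qquad E\in\mathcal P_n,\ j\in\mathbb Z,
\]
and on such a set put $\Phi_{n+1}=\Phi_n+\psi_n-s-j2^{-n}$.

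Since $|\Phi_{n+1}-\Phi_n|\le2^{-n}$, the functions $\Phi_n$ converge uniformly on $\supp m$ to a bounded function $\Phi$. By Lemma \ref{slice}, the numbers $b_n=\sum_{E\in\mathcal P_n}\|\partial(\one_Em)\|$ satisfy $b_{n+1}\le b_n+2^{1-n}$, so that $b_n\le\|\partial m\|+2$. On each $E\in\mathcal P_n$, the function $\varphi(\Phi_n(x),x)$ agrees with a $C^1$ function of the form $\varphi(\phi_n(x)+{\rm const},x)$. Hence
\[
\left|\int\Big((\ff\cdot\nabla\phi_n)\,\partial_\theta\varphi+\ff\cdot\nabla_x\varphi\Big)(\Phi_n(x),x)\,\d m\right|\le b_n\|\varphi\|_\infty ,
\]
and \eqref{clock} follows as $n\to\infty$.
\end{proof}

Approximate potentials are supplied by a variational problem, at the price of a change of density.

\begin{proposition}\label{obstacle}
Let $m$ be a cell, $w=1+|\ff|$ and $\mathcal G=\{w^{-1}\ff\cdot\nabla\phi\;;\ \phi\in C^1(\R^N)\}$. There is $\rho\ge0$ with
\begin{equation}\label{rhoest}
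\int(\rho-1)^2w\,\d m\le\inf_{g\in\mathcal G}\int(g-1)^2w\,\d m
\end{equation}
such that $\rho m$ is a cell, $\partial(\rho m)=\partial m$, and $\rho m$ has a clock.
\end{proposition}

\begin{proof}
Norms and scalar products are those of $L^2(w\,\d m)$, which contains the constants and the linear space $\mathcal G$. Write $s^\pm$ for the positive and negative parts of $s$, and set $j(s)=\frac12(s^+)^2-s+\frac12$. Then $j'(s)=s^+-1$ is $1$-Lipschitz, and
\begin{gather}
\tfrac12(s^+-1)^2\le j(s)\le\tfrac12(s-1)^2,\label{j1}\\
j(s)+j(t)-2j\big(\tfrac{s+t}2\big)\ge\tfrac14(s^+-t^+)^2.\label{j2}
\end{gather}
The last inequality follows from $(s+t)^+\le s^++t^+$.

Let $g_n=w^{-1}\ff\cdot\nabla\phi_n$ be a minimizing sequence for $I(g)=\int j(g)w\,\d m$ on $\mathcal G$. By \eqref{j2}, $(g_n^+)$ is a Cauchy sequence. Its limit $\rho$ satisfies \eqref{rhoest} by \eqref{j1}. For $g\in\mathcal G$ and $t\in\R$,
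\[
\inf I\le I(g_n+tg)\le I(g_n)+t\langle g_n^+-1,g\rangle+\tfrac{t^2}2\|g\|^2 .
\]
Letting $n\to\infty$ and then $t\to0$ from both sides, we find
\begin{equation}\label{EL}
\langle\rho,g\rangle=\langle1,g\rangle\qquad\forall g\in\mathcal G.
\end{equation}
This says that $\rho m$ is a cell with $\partial(\rho m)=\partial m$.

It remains to control $g_n^-$. Since $I(g_n)$ and $\|g_n^+\|$ converge, $\langle1,g_n\rangle$ has a limit $L$. For $t>0$,
\[
\inf I\le\lim_nI(tg_n)=\tfrac{t^2}2\|\rho\|^2-tL+\tfrac12\|1\|^2,
\]
with equality at $t=1$. Hence $L=\|\rho\|^2$. By \eqref{EL},
\[
\langle\rho,g_n^-\rangle=\langle\rho,g_n^+\rangle-\langle1,g_n\rangle\longrightarrow0.
\]
It follows that $\int|g_n-\rho|\,\rho w\,\d m\to0$. In other words, $\ff\cdot\nabla\phi_n\to\rho w$ in $L^1(\rho m)$. The limit is positive $\rho m$-almost everywhere, so Proposition \ref{limit} applies to $\rho m$.
\end{proof}

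\begin{theorem}\label{flowbox}
Let $(\mu,\ff)$ satisfy \eqref{G} and let $\varepsilon>0$. There is $\rho\ge0$ satisfying \eqref{close} such that $(\rho\mu,\ff)$ and $(\mu,\rho\ff)$ satisfy \eqref{G} with the same $\mu_\pm$ and have local clocks.
\end{theorem}

\begin{proof}
Set $\rho=1$ on $Z=\{\ff=0\}$. Write $\O$ as a locally finite disjoint union of cubes $Q^i$, and let $m^i=\one_{Q^i\setminus Z}\,\mu$ and $\delta_i>0$.

For $a>0$ the field $\xi_a=w|\ff|^{-2}\ff\,\one_{\{|\ff|>a\}}$ is bounded, and $w^{-1}\ff\cdot\xi_a\to1$ in $L^2(w\,\d m^i)$ as $a\to0$. In this space $\xi_a$ is a limit of continuous fields, hence of fields which are constant on the subcubes of $Q^i$ of some generation. Since $|\ff|\le w$, there is such a piecewise constant field $\xi$ with
\[
\int(w^{-1}\ff\cdot\xi-1)^2w\,\d m^i<\delta_i.
\]
On each of these subcubes $Q$, $\xi$ is the gradient of a linear function, and $\one_{Q\setminus Z}\,\mu$ is a cell. Define $\rho$ on $Q\setminus Z$ by Proposition \ref{obstacle}. Summing \eqref{rhoest} over the subcubes gives $\int(\rho-1)^2w\,\d m^i<\delta_i$. By the Cauchy--Schwarz inequality, \eqref{close} holds if the $\delta_i$ are small enough.

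The boundary of each cell is unchanged, so \eqref{G} is preserved. The sets $Q\setminus Z$ provide local clocks $(\Phi,c)$ for $(\rho\mu,\ff)$. For $(\mu,\rho\ff)$ use the sets $(Q\setminus Z)\cap\{\rho>0\}$ and the clocks $(\Phi,\rho c)$.
\end{proof}

\section{Characteristics without memory}

A clock turns the autonomous equation into a non-autonomous one, in which the time is a function of the position. A Markov property with respect to this new time is then automatically homogeneous in the original time.

\subsection{A selection lemma}

Let $\Sigma\subset\R^n$ be compact and let $(Y_\theta)_{0\le\theta\le1}$ be the coordinate process on $C([0,1];\Sigma)$. Denote by $\mathcal Y_\theta^-$ and $\mathcal Y_\theta^+$ the $\sigma$-algebras generated by $(Y_r)_{r\le\theta}$ and by $(Y_r)_{r\ge\theta}$.

\begin{lemma}\label{select}
Let $b:[0,1]\times\Sigma\to\R^n$ be Borel. Let $P_0$ be a probability on $C([0,1];\Sigma)$ under which $\E\int_0^1|b(\theta,Y_\theta)|\,\d\theta<\infty$ and, almost surely,
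\begin{equation}\label{ode}
Y_\theta=Y_0+\int_0^\theta b(r,Y_r)\,\d r\qquad(0\le\theta\le1).
\end{equation}
Then there is a probability $P$ with the same one-time marginals under which \eqref{ode} holds and, for almost every $\theta$, $\mathcal Y^-_\theta$ and $\mathcal Y^+_\theta$ are conditionally independent given $Y_\theta$.
\end{lemma}

\begin{proof}
\textit{Step 1: a minimal class.} Let $\K_0$ be the set of probabilities which have the marginals of $P_0$ and satisfy \eqref{ode}, with the narrow topology. There is a superlinear function $\Psi$ with $\E\int_0^1\Psi(|b(\theta,Y_\theta)|)\,\d\theta<\infty$, and this number depends only on the marginals. So $\K_0$ is tight, by the Arzel\`a--Ascoli theorem. For continuous $b'$ and $P\in\K_0$,
\[
\E_P\Big|Y_\theta-Y_0-\int_0^\theta b'(r,Y_r)\,\d r\Big|\le\E_{P_0}\int_0^1|b-b'|(r,Y_r)\,\d r.
\]
This inequality passes to narrow limits, and its right side can be made arbitrarily small. Thus $\K_0$ is closed, hence compact and metrizable.

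For $P,P'\in\K_0$ and $t\in[0,1]$, let $P\otimes_tP'\in\K_0$ be the law which agrees with $P$ on $\mathcal Y_t^-$ and with $P'$ on $\mathcal Y^+_t$, and makes these two $\sigma$-algebras conditionally independent given $Y_t$. This operation is \emph{separately} continuous. Indeed, let $A$ and $A'$ be bounded continuous functions of the path before and after $t$. Then
\[
\E_{P\otimes_tP'}[AA']=\E_P[A\,a'(Y_t)],\qquad\text{where } a'(Y_t)=\E_{P'}[A'\,|\,Y_t].
\]
The law of $Y_t$ is fixed, so $a'$ can be approximated in the mean by continuous functions, uniformly in $P$. The expression is therefore continuous in $P$, and by symmetry in $P'$. Such products $AA'$ separate the points of the compact set $\K_0$, so they determine its topology.

By Zorn's lemma, there is a minimal nonempty closed set $\K\subset\K_0$ which is stable under all the operations $\otimes_t$.

\smallskip
\textit{Step 2: the defect.} A \emph{test} is a pair $(s,A)$, where $s\in[0,1]$ and $A=\prod_{l}a_l(Y_{r_l})$ is a finite product with $r_l\le s$ and Borel $|a_l|\le1$. For $\theta\ge s$ set
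\[
p_A(P,\theta)=\E_P\big[\E_P[A\,|\,Y_\theta]^2\big],\qquad q_A(P,\theta)=\E_P\big[\E_P[A\,|\,\mathcal Y^+_\theta]^2\big],\qquad d_A=q_A-p_A\ge0 .
\]
The \emph{defect} of $P$ for this test is $\int_s^1d_A(P,\theta)\,\d\theta$. The function $q_A$ is nonincreasing in $\theta$. The function $p_A$ is lower semicontinuous in $\theta$, because
\begin{equation}\label{sup}
p_A(P,\theta)=\sup_{\varphi\in C(\Sigma)}\E_P\big[2A\varphi(Y_\theta)-\varphi(Y_\theta)^2\big].
\end{equation}

Let $R=P\otimes_tP'$. If $s\le\theta\le t$, then $\E_R[A\,|\,\mathcal Y_\theta^+]=\E_P[A\,|\,Y_r,\ \theta\le r\le t]$. Therefore
\begin{equation}\label{before}
d_A(R,\theta)\le d_A(P,\theta)\qquad(s\le\theta\le t).
\end{equation}
Next, write $A=A_1A_2$, where $A_1$ collects the factors with $r_l\le t$, and set $\widetilde A=\E_P[A_1|Y_t]\,A_2$. Then $(s\vee t,\widetilde A)$ is a test which does not depend on $P'$, and $\E_R[A\,|\,\mathcal Y^+_t]=\widetilde A$. Therefore
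\begin{equation}\label{after}
d_A(R,\theta)=d_{\widetilde A}(P',\theta)\qquad(\theta\ge s\vee t).
\end{equation}

\smallskip
\textit{Step 3: given finitely many tests $(s_i,A_i)$ and $\delta>0$, some element of $\K$ has all its defects at most $\delta$.} Fix $P\in\K$ and start with $R_0=P$ and $t_0=0$. Given $R_k\in\K$ and $t_k<1$, let $t_{k+1}$ be the first $\theta>t_k$ which is equal to $1$, or is one of the $s_i$, or satisfies
\[
p_{A_i}(R_k,\theta)\le p_{A_i}(R_k,t_k)-\delta\quad\text{for some $i$ with }s_i\le t_k.
\]
There is a first such $\theta$ by lower semicontinuity. Set $R_{k+1}=R_k\otimes_{t_{k+1}}P$.

Under $R_k$, the past and the future of $t_k$ are conditionally independent given $Y_{t_k}$. So for $s_i\le t_k\le\theta$,
\[
p_{A_i}(R_k,\theta)\le q_{A_i}(R_k,\theta)\le q_{A_i}(R_k,t_k)=p_{A_i}(R_k,t_k).
\]
It follows that $d_{A_i}(R_k,\cdot)\le\delta$ on $[t_k,t_{k+1})$. Moreover $p_{A_i}(R_{k+1},t_{k+1})=p_{A_i}(R_k,t_{k+1})$. Hence the numbers $p_{A_i}(R_k,t_k)\in[0,1]$ are nonincreasing in $k$ once $t_k\ge s_i$, and at all but finitely many steps one of them drops by $\delta$. Thus $t_k=1$ for some $k$. By \eqref{before}, this last $R_k$ has the required property.

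\smallskip
\textit{Step 4: such elements are dense in $\K$.} For a finite family $\mathcal T$ of tests, let $\K(\mathcal T,\delta)$ be the set of elements of $\K$ whose defects for $\mathcal T$ are at most $\delta$. By Step 3 and compactness,
\[
\K'=\bigcap_{\mathcal T,\delta}\overline{\K(\mathcal T,\delta)}
\]
is nonempty. We show that it is stable. Let $P,P'\in\K'$, let $U$ be an open neighbourhood of $P\otimes_tP'$, and fix $\mathcal T$ and $\delta$. By continuity in the first variable, there is $R\in\K(\mathcal T,\delta)$ with $R\otimes_tP'\in U$. Let $\widetilde{\mathcal T}$ be the family of tests $(s\vee t,\widetilde A)$ formed from $\mathcal T$ and $R$ as in Step 2. By continuity in the second variable, there is $R'\in\K(\widetilde{\mathcal T},\delta)$ with $R\otimes_tR'\in U$. By \eqref{before} and \eqref{after}, $R\otimes_tR'\in\K(\mathcal T,2\delta)$. Hence $P\otimes_tP'\in\K'$, and minimality gives $\K'=\K$.

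\smallskip
\textit{Step 5: conclusion.} Consider the countably many tests in which $s$ and the $r_l$ are rational and the $a_l$ belong to a fixed countable dense subset of the unit ball of $C(\Sigma)$. For these tests $p_A$ is lower semicontinuous in $P$, by \eqref{sup}. So is $q_A$, by the same formula with bounded continuous functions of $(Y_r)_{r\ge\theta}$. By Fatou's lemma, $\int_s^1p_A\,\d\theta$ and $\int_s^1q_A\,\d\theta$ are lower semicontinuous functions on $\K$.

By Baire's theorem, there is $P\in\K$ at which all the functions $\int_s^1p_A\,\d\theta$ are continuous on $\K$. Each defect is then lower semicontinuous at $P$, and so it vanishes at $P$ by Step 4. Thus, for almost every $\theta$, $\E_P[A\,|\,\mathcal Y_\theta^+]=\E_P[A\,|\,Y_\theta]$ for all these tests with $s\le\theta$. Since the paths are continuous, such $A$ span a dense subspace of $L^2(\mathcal Y_\theta^-,P)$. This proves the lemma.
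\end{proof}

\subsection{Decomposition of a cell with a clock}

We shall use the following theorem of Smirnov \cite[Theorem C]{smirnov}; see also \cite[Theorem 5.1]{ps}.

\begin{theorem}\label{smir}
Let $T$ be a compactly supported $\R^n$-valued measure on $\R^n$ whose divergence is a finite measure. Assume that $T$ is acyclic: if $0\le\kappa\le1$ and $\Div(\kappa T)=0$, then $\kappa T=0$. Then there is a finite measure $\pi$ on nonconstant Lipschitz curves $z:[0,1]\to\supp T$ such that
\[
T=\int z_\#(\dot z\,\d s)\,\d\pi(z),\qquad|T|=\int z_\#(|\dot z|\,\d s)\,\d\pi(z).
\]
\end{theorem}

Let $\mathscr C$ be the space of continuous curves $\gamma:[0,\ell]\to\R^N$ of variable duration $\ell=\ell(\gamma)<\infty$, with its natural Borel structure. For $0\le t\le\ell$, let $\gamma_t^-=\gamma_{|[0,t]}$ and $\gamma_t^+=\gamma(t+\cdot)$ be the past and the future of $\gamma$.

\begin{proposition}\label{split}
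Let $m$ be a cell with a clock. There is a finite measure $\eta$ on $\mathscr C$, carried by absolutely continuous solutions of $\dot\gamma=\ff(\gamma)$ lying in $\supp m$, with the following two properties.
\begin{enumerate}[(i)]
\item For every Borel $\varphi\ge0$, $\displaystyle\int\!\!\int_0^\ell\varphi(\gamma(t))\,\d t\,\d\eta=\int\varphi\,\d m$.
\item For every bounded Borel $A\ge0$ on $\mathscr C$ there is a Borel function $\bar A$ on $\R^N$ such that, for every Borel $B\ge0$ on $\mathscr C$,
\[
\int\!\!\int_0^\ell A(\gamma_t^-)B(\gamma_t^+)\,\d t\,\d\eta=\int\!\!\int_0^\ell\bar A(\gamma(t))B(\gamma_t^+)\,\d t\,\d\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m\ne0$. After an affine change of $\Phi$, we may assume that $\frac14\le\Phi\le\frac34$. We may also take $0<c<\infty$ everywhere. Let $\widehat m$ be the image of $c\,m$ under $x\mapsto(\Phi(x),x)$, and set
\[
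W=\ff/c,\qquad T=(1,W)\,\widehat m.
\]
By \eqref{clock}, $\Div T$ is a finite measure. If $\Div(\kappa T)=0$, testing with the coordinate $\theta$ gives $\int\kappa\,\d\widehat m=0$. So $T$ is acyclic.

Let $\pi$ be given by Theorem \ref{smir}, and let $M$ be its mass. There is no cancellation in the decomposition, so $\pi$-almost every curve has the direction $(1,W)$ at almost every point. Its first coordinate thus has an almost everywhere positive derivative with respect to arc length, and hence an absolutely continuous inverse. The curve is therefore the graph, over an interval $[\theta_0,\theta_1]$, of a solution of $\dot y=W(y)$. We parametrize it by $\theta$ and let it rest at its end points for $\theta<\theta_0$ and $\theta>\theta_1$. This gives a path $Y_\theta=(\vartheta_\theta,y_\theta)$, $0\le\theta\le1$, in $\Sigma=\supp T$, which solves \eqref{ode} with
\[
b\big(\theta,(\vartheta,y)\big)=\one_{\{\vartheta=\theta\}}\,(1,W(y)).
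\]
Let $P_0$ be its law under $\pi/M$. The first component of $T$ gives, for Borel $\varphi\ge0$,
\begin{equation}\label{occ}
M\,\E\int_0^1\one_{\{\vartheta_\theta=\theta\}}\,\varphi(\theta,y_\theta)\,\d\theta=\int\varphi(\Phi(x),x)\,c(x)\,\d m(x).
\end{equation}
In particular $b$ is integrable. Let $P$ be given by Lemma \ref{select}. Identity \eqref{occ} involves only the marginals, so it holds under $P$ as well.

Under $P$, the continuous function $\theta-\vartheta_\theta$ is nondecreasing, negative at $0$ and positive at $1$. It vanishes exactly on an interval $[\theta_0,\theta_1]$, and $Y$ is constant before and after this interval. Set
\[
\tau(\theta)=\int_0^\theta\one_{\{\vartheta_r=r\}}\frac{\d r}{c(y_r)},\qquad\ell=\tau(1),\qquad\gamma(\tau(\theta))=y_\theta .
\]
By \eqref{occ}, $M\,\E\,\ell=m(\R^N)<\infty$. The function $\tau$ is strictly increasing on $[\theta_0,\theta_1]$, so $\gamma$ is well defined. The change of variable $t=\tau(\theta)$ gives $\gamma(t)=\gamma(0)+\int_0^t\ff(\gamma(s))\,\d s$. Let $\eta$ be $M$ times the law of $\gamma$. The same change of variable turns \eqref{occ} into (i).

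To prove (ii), note that $A_\theta=A(\gamma^-_{\tau(\theta)})$ is $\mathcal Y^-_\theta$-measurable, while
\[
B_\theta=\one_{\{\vartheta_\theta=\theta\}}\,B(\gamma^+_{\tau(\theta)})/c(y_\theta)
\]
is $\mathcal Y_\theta^+$-measurable. Let $\alpha(\theta,z)$ be a jointly Borel version of $\E[A_\theta\,|\,Y_\theta=z]$. By Lemma \ref{select}, the left side of (ii) equals
\[
M\int_0^1\E[A_\theta B_\theta]\,\d\theta=M\int_0^1\E[\alpha(\theta,Y_\theta)B_\theta]\,\d\theta .
\]
By \eqref{occ}, $\theta=\Phi(y_\theta)$ almost everywhere on the set $\{\vartheta_\theta=\theta\}$. So (ii) holds with $\bar A(x)=\alpha\big(\Phi(x),(\Phi(x),x)\big)$.
\end{proof}

\section{Construction of the semigroup}

\subsection{The resolvent between two cuts}

Assume that $(\mu,\ff)$ satisfies \eqref{G} and has local clocks. Let $Z=\O\setminus\bigcup_jQ_j$, and let $\eta$ be the sum of the measures given by Proposition \ref{split} for the cells $\one_{Q_j}\mu$. Since the $Q_j$ are disjoint, $\eta$ has properties (i) and (ii) with $m=\one_{\O\setminus Z}\,\mu$.

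Let $\nu_-$ and $\nu_+$ be the images of $\eta$ under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(\ell)$. They are Radon measures, because the family $(Q_j)$ is locally finite. By (i), $\int\ff\cdot\nabla\varphi\,\d\mu=\int\varphi\,\d(\nu_+-\nu_-)$. Since $\mu_+$ and $\mu_-$ are mutually singular, this implies
\[
\nu_+=\mu_++\sigma,\qquad\nu_-=\mu_-+\sigma
\]
for a positive Radon measure $\sigma$, the flux through the cuts.

\begin{definition}
A \emph{scattering family} for $(\nu_-,\nu_+)$ is a family of positive linear operators
\[
S_\lambda:X\times L^1(\nu_-)\to X\times L^1(\nu_+)\qquad(\lambda>0)
\]
with the following properties, where $(f,f_+)=S_\lambda(g,u)$:
\begin{enumerate}[(S1)]
\item $\lambda\|f\|+\|f_+\|\le\|g\|+\|u\|$;
\item if $0\le g\le\lambda$ and $0\le u\le1$, then $f\le1$ and $f_+\le1$;
\item $(f,f_+)=S_\kappa\big(g+(\kappa-\lambda)f,u\big)$ for every $\kappa>0$;
\item if $g$ and $u$ are bounded, then $(f,\lambda f-g,u,f_+)$ satisfies \eqref{green} with $\nu_\pm$ in place of $\mu_\pm$;
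\item $S_\lambda(\lambda\varphi+\ff\cdot\nabla\varphi,\varphi)=(\varphi,\varphi)$ for $\varphi\in C^1_c(\O)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{free}
There is a scattering family for $(\nu_-,\nu_+)$.
\end{lemma}

\begin{proof}
Along $\eta$-almost every $\gamma$, let $\omega$ solve
\[
\dot\omega+\lambda\omega=g(\gamma(t)),\qquad\omega(0)=u(\gamma(0)).
\]
Define $f=g/\lambda$ on $Z$. Define $f$ on $\O\setminus Z$, and $f_+$, by
\begin{equation}\label{defS}
\int_{\O\setminus Z}f\varphi\,\d\mu+\int f_+\psi\,\d\nu_+=\int\Big(\int_0^\ell\omega(t)\varphi(\gamma(t))\,\d t+\omega(\ell)\psi(\gamma(\ell))\Big)\d\eta
\end{equation}
for bounded Borel $\varphi,\psi$. For nonnegative data, $\omega\ge0$ and
\[
\lambda\int_0^\ell\omega\,\d t+\omega(\ell)=u(\gamma(0))+\int_0^\ell g(\gamma)\,\d t .
\]
Together with (i) and the Radon--Nikodym theorem, this shows that $S_\lambda$ is well defined and positive, and that (S1) holds. In the situation of (S2) we have $\omega\le1$, and in that of (S5) we have $\omega=\varphi(\gamma)$. Property (S4) follows by integrating the derivative of $\omega\,\varphi(\gamma)$.

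Only (S3) uses the absence of memory. By density we may take $g$ and $u$ bounded and nonnegative, and the identity is clear on $Z$. Now $\omega(s)=A(\gamma_s^-)$ for a bounded $A\ge0$. Taking $B(\gamma)=\varphi(\gamma(0))$ in (ii) shows that $\bar A=f$ almost everywhere outside $Z$. Let $\omega'$ be the function attached to $\kappa$ and to the data $(g+(\kappa-\lambda)f,u)$. Then
\[
\omega(t)-\omega'(t)=(\kappa-\lambda)\int_0^te^{-\kappa(t-s)}\big(\omega(s)-f(\gamma(s))\big)\,\d s .
\]
For bounded $\varphi,\psi\ge0$, the right sides of \eqref{defS} for $\omega$ and for $\omega'$ therefore differ by
\[
(\kappa-\lambda)\int\!\!\int_0^\ell\big(A(\gamma^-_s)-\bar A(\gamma(s))\big)B(\gamma_s^+)\,\d s\,\d\eta,
\]
where $B(\gamma)=\int_0^\ell e^{-\kappa t}\varphi(\gamma(t))\,\d t+e^{-\kappa\ell}\psi(\gamma(\ell))$. This vanishes by (ii).
\end{proof}

\subsection{Closing the boundaries}

The same device will be applied twice, first to the cuts and then to the physical boundary.

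\begin{lemma}\label{feed}
Let $(S_\lambda)$ be a scattering family for a pair of Radon measures $(\nu_-,\nu_+)$, and let $K:L^1(\nu_+)\to L^1(\nu_-)$ be positive with $\|K\|<1$. The equation
\[
(f,f_+)=S_\lambda(g,u+Kf_+)
\]
has a unique solution, denoted by $S^K_\lambda(g,u)$. The operators $S^K_\lambda$ are positive, increase with $K$ and satisfy {\rm(S3)}, and
\begin{equation}\label{mass}
\lambda\|f\|+\|f_+\|-\|Kf_+\|\le\|g\|+\|u\|.
\end{equation}
If $0\le g\le\lambda$, $u\ge0$, and $u+Kv\le1$ whenever $0\le v\le1$, then $f\le1$ and $f_+\le1$.
\end{lemma}

\begin{proof}
By (S1), $f_+$ is the fixed point of a strict contraction. Iterating from $f_+=0$ gives the positivity, the monotonicity and, with (S2), the last assertion. Inequality \eqref{mass} follows from (S1). Finally, (S3) gives $(f,f_+)=S_\kappa(g+(\kappa-\lambda)f,u+Kf_+)$, which is (S3) for $S^K$.
\end{proof}

\begin{lemma}\label{glue}
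There is a scattering family for $(\mu_-,\mu_+)$.
\end{lemma}

\begin{proof}
Let $(S_\lambda)$ be the family of Lemma \ref{free} and let $\beta=\d\sigma/\d\nu_-$. Define
\[
K:L^1(\nu_+)\to L^1(\nu_-),\quad Kv=\beta v,\qquad\qquad J:L^1_-\to L^1(\nu_-),\quad Ju=(1-\beta)u.
\]
Thus $(Kv)\nu_-=v\sigma$ and $(Ju)\nu_-=u\mu_-$. The operator $K$ restarts a particle which reaches a cut from the point where it stopped. For $r<1$ and $(f,f_+)=S_\lambda^{rK}(g,u')$, inequality \eqref{mass} gives
\begin{equation}\label{mass2}
\lambda\|f\|_X+\|f_+\|_{L^1_+}\le\|g\|_X+\|u'\|_{L^1(\nu_-)}.
\end{equation}
Set $(f^r,f^r_+)=S_\lambda^{rK}(g,Ju)$. By monotone convergence and linearity, this has a limit $\widetilde S_\lambda(g,u)$ in $X\times L^1_+$ as $r\nearrow1$.

Properties (S1) and (S3) pass to the limit, since the bound \eqref{mass2} is uniform in $r$. Property (S2) holds because $Ju+rKv\le1$ when $0\le u,v\le1$. For bounded data, $f^r$ and $f^r_+$ are therefore bounded uniformly in $r$. The right side of Green's formula for $f^r$ is
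\[
\int u\varphi\,\d\mu_--\int f_+^r\varphi\,\d\mu_+-(1-r)\int f^r_+\varphi\,\d\sigma ,
\]
and the last term tends to $0$. This gives (S4). Finally, since $\varphi=J\varphi+K\varphi$ in $L^1(\nu_-)$,
\[
S^{rK}_\lambda\big(\lambda\varphi+\ff\cdot\nabla\varphi,\ J\varphi+(1-r)K\varphi\big)=(\varphi,\varphi),
\]
and (S5) follows from \eqref{mass2}.
\end{proof}

From now on $(S_\lambda)$ is the family of Lemma \ref{glue}. In the notation of \cite{abl2,al}, we write
\[
S_\lambda(g,u)=(C_\lambda g+\Xi_\lambda u,\ G_\lambda g+M_\lambda u).
\]

\begin{theorem}\label{genclock}
If $(\mu,\ff)$ satisfies \eqref{G} and has local clocks, then it generates. Moreover, for $g\in X$ and $\lambda>0$,
\begin{equation}\label{series}
(\lambda-\A_H)^{-1}g=C_\lambda g+\sum_{n=0}^\infty\Xi_\lambda H(M_\lambda H)^nG_\lambda g .
\end{equation}
\end{theorem}

\begin{proof}
For $r<1$, let $R^r_\lambda g$ be the first component of $S_\lambda^{rH}(g,0)$. It is the right side of \eqref{series} with $rH$ in place of $H$. By Lemma \ref{feed}, the operators $\lambda R^r_\lambda$ are positive contractions which increase with $r$. They converge strongly to $\lambda R_\lambda$, where $R_\lambda g$ is the right side of \eqref{series}. By (S3), $(R_\lambda)$ satisfies the resolvent identity.

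For $\varphi\in C^1_c(\O)$, property (S5) gives $S^{rH}_\lambda(\lambda\varphi+\ff\cdot\nabla\varphi,\varphi-rH\varphi)=(\varphi,\varphi)$. Using \eqref{mass} and letting $r\nearrow1$, we obtain
\begin{equation}\label{core}
\|\varphi-R_\lambda(\lambda\varphi+\ff\cdot\nabla\varphi)\|_X\le\lambda^{-1}\|\varphi-H\varphi\|_{L^1_-}.
\end{equation}
Hence $\lambda R_\lambda\to I$ strongly as $\lambda\to\infty$. It follows that $R_\lambda$ is the resolvent of a densely defined operator $\A_H$. By the Hille--Yosida theorem, $\A_H$ generates a substochastic $C_0$-semigroup (see \cite[Sections II.3 and III.4]{en}).

Property (a) is contained in \eqref{core}. If $\|H\|<1$ and $f=R_\lambda g$, then $(f,f_+)=S_\lambda(g,Hf_+)$ for some $f_+\in L^1_+$. Approximating $g$ and $Hf_+$ by bounded functions and using (S1), (S2) and (S4), we get (b). Since $R^r_\lambda$ is the resolvent of $\A_{rH}$, (c) follows from the Trotter--Kato theorem.

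Finally, let $H$ be doubly substochastic and $0\le g\le\lambda$. By Lemma \ref{feed}, both components of $S_\lambda^{rH}(g,0)$ are at most $1$, and they increase with $r$. So $\lambda R_\lambda$ is doubly substochastic, and so is $V_H(t)$ by the exponential formula. Letting $r\nearrow1$ in (S4) completes the proof of (d).
\end{proof}

Together with Theorem \ref{flowbox}, this proves Theorem \ref{main}.

\subsection{Honesty and stationary Markov solutions}

When $\|H\|=1$, mass can be lost even for smooth fields \cite{voigt,al}. The next result shows that the cuts cause no loss.

\begin{proposition}\label{honest}
Assume that $(\mu,\ff)$ generates, that $\O=\R^N$, that $\mu_+$ is finite, and that $|\ff|/(1+|x|)\in L^1(\mu)+L^\infty(\mu)$. Let $H$ be doubly substochastic with $\int Hu\,\d\mu_-=\int u\,\d\mu_+$ for all $u\in L^1_+$. Then $\|V_H(t)f\|_X=\|f\|_X$ for every $f\ge0$. If $\mu$ is finite, then also $V_H(t)1=1$.
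\end{proposition}

\begin{proof}
Let $g\in X$ be bounded and let $f=(\lambda-\A_H)^{-1}g$. Use (d) with $\varphi=\chi(\cdot/R)$, where $\chi\in C^1_c$ equals $1$ on the unit ball. For $R\ge1$, $|\nabla\varphi|\le C\one_{\{|x|\ge R\}}/(1+|x|)$. Since $f\in L^1\cap L^\infty$ and $f_+\in L^1_+$, the limit $R\to\infty$ gives $\lambda\int f\,\d\mu=\int g\,\d\mu$. The first claim follows by density and the exponential formula. The second follows from it, because $V_H(t)1\le1$.
\end{proof}

By \eqref{close}, the growth condition passes from $(\mu,\ff)$ to both pairs of Theorem \ref{main}.

\begin{corollary}\label{markov}
Let $\mu$ be a probability on $\R^N$ and let $\ff\in L^1(\mu)$ satisfy $\Div(\ff\mu)=0$. For every $\varepsilon>0$ there are a probability $\mu'\ll\mu$ with $\|\mu'-\mu\|<\varepsilon$, and a stationary, time-homogeneous Markov process with marginal $\mu'$ whose paths are absolutely continuous solutions of $\dot x=\ff(x)$. If $(\mu,\ff)$ has local clocks, one can take $\mu'=\mu$.
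\end{corollary}

\begin{proof}
Let $\mu'$ be the normalization of $\rho\mu$, or $\mu$ itself in the second case. By Proposition \ref{honest}, the semigroup $V(t)$ preserves mass and constants. It therefore defines a stationary Markov process $(x_t)$ with $\E[f(x_0)\varphi(x_t)]=\int\varphi\,V(t)f\,\d\mu'$. This process is stochastically continuous, and we take a measurable version.

By \eqref{weak}, for $\varphi\in C^1_c$,
\[
N^\varphi_t=\varphi(x_t)-\varphi(x_0)-\int_0^t(\ff\cdot\nabla\varphi)(x_s)\,\d s
\]
is a martingale. Pass to c\`adl\`ag versions. Since $\ff\cdot\nabla(\varphi^2)=2\varphi\,\ff\cdot\nabla\varphi$, It\^o's formula gives
\[
[N^\varphi]_t=N_t^{\varphi^2}-2\int_0^t\varphi(x)_{s-}\,\d N_s^\varphi .
\]
The quadratic variation is thus a nonnegative local martingale starting from $0$, and so $N^\varphi=0$. Letting $\varphi$ tend to the coordinate functions with bounded gradients, we find $x_t=x_0+\int_0^t\ff(x_s)\,\d s$ almost surely for each $t$. The right side is the required version.
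\end{proof}

\section{Some examples}

\subsection{The Vlasov equation with an integrable force}

Let $D\subset\R^d$ be an open set with locally Lipschitz boundary, possibly $\R^d$ itself, with outward normal $n$ and surface measure $\d S$. Take $\O=\R^{2d}$, $\d\mu=\one_D\,\d x\,\d v$ and $\ff(x,v)=(v,\mathbf F(x,v))$. We assume that $\Div_v\mathbf F=0$ and that, for every $R$,
\begin{equation}\label{force}
|\mathbf F(x,v)|\le F_R(x)\quad\text{for }|v|\le R,\qquad\text{with }F_R\in L^1_{\rm loc}(\overline D).
\end{equation}
This covers every force $\mathbf F(x)$ in $L^1_{\rm loc}(\overline D)$, and every Lorentz force $\mathbf E(x)+v\times\mathbf B(x)$ with $\mathbf E,\mathbf B\in L^1_{\rm loc}(\overline D)$. Condition \eqref{G} holds with $\d\mu_\pm=(v\cdot n)^\pm\,\d S\,\d v$.

\begin{theorem}\label{vlasov}
Under these assumptions $(\mu,\ff)$ generates. In particular, for every positive boundary operator of norm at most one, an extension of $-v\cdot\nabla_x-\mathbf F\cdot\nabla_v$ generates a substochastic $C_0$-semigroup in $L^1(D\times\R^d)$.
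\end{theorem}

\begin{proof}
Apply Lemma \ref{slice} to the cells $\chi\mu$, with $\psi=x_i$ or $\psi=v_i$. By \eqref{force} and Fubini's theorem, $k$ is finite at every level. So the restriction of $\mu$ to each unit cube with integer vertices is a cell. On such a cube $\ff\cdot\nabla x_1=v_1$ has almost everywhere a fixed strict sign, so that $x_1$ or $-x_1$ is a clock. Theorem \ref{genclock} applies.
\end{proof}

\begin{remark}
Let $D$ be bounded and $\mathbf F=-\nabla U$, with $U\in W^{1,1}(D)$ bounded from below. The same proof applies to the Gibbs measure $\d\mu=\one_De^{-U-|v|^2/2}\,\d x\,\d v$. By Proposition \ref{honest}, every wall law which conserves mass and preserves this Maxwellian gives an honest semigroup which leaves the Gibbs state invariant. This includes the specular, Maxwell and Cercignani--Lampis laws.
\end{remark}

\subsection{Continuous fields and fields with a preferred direction}

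Let $(\mu,\ff)$ satisfy \eqref{G}. Suppose that every point of $\O$ has a neighbourhood on which $\ff\cdot\nabla\phi>0$ $\mu$-almost everywhere, for some $\phi\in C^1$. On small enough cubes these functions are clocks, so $(\mu,\ff)$ generates. This applies to every continuous field which does not vanish on $\supp\mu$, with $\phi(x)=\ff(x_0)\cdot x$ near $x_0$. It also applies to every locally integrable field with a positive first component, such as the autonomous form of the example in \cite{depauw}.

\subsection{A field without local clocks}\label{nocl}

In the plane, let $\mu$ be the sum of the arc length measures on the circles $|x|=2^{-n}$, $n\ge1$, and let $\ff$ be the counterclockwise unit tangent. Suppose that there were local clocks. Each curve of Proposition \ref{split} would stay on one circle. It could not make more than one turn, because $\Phi(\gamma(t))$ is strictly increasing outside a null set of times. By (i), each circle would then carry $\eta$-mass at least $1$. This is impossible, since only finitely many cells meet the unit disc and each of them gives a finite measure.

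The change of density is therefore necessary in Theorem \ref{flowbox}. On the other hand this field does generate, through the rotations of the circles. Whether the change of density is ever necessary in Theorem \ref{main} remains open.

\end{document}
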